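\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\begin{document}
\title{An exponential bound on the number of perfect matchings in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $t>1$, every $t$-tough graph with an even number $n$ of vertices has $2^{\Omega(n)}$ perfect matchings. This is a Lov\'asz--Plummer theorem for Tutte's condition, with no assumption on the degrees, and the threshold $t=1$ is best possible. The optimal constant in the exponent is $2^{-\Theta(1/\eps)}$ for $t=1+\eps$, and $\frac12\log_2t+O(1)$ for large $t$. In particular, $5$-connected planar graphs of even order have exponentially many perfect matchings.
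\end{abstract}

\section{Introduction}
\label{sec-intro}

This paper concerns the number of perfect matchings in graphs that need not be regular. The model for our results is the case of cubic graphs. Petersen~\cite{petersen} proved that a cubic bridgeless graph has a perfect matching, and Lov\'asz and Plummer~\cite{lp} conjectured that it has exponentially many. The first general lower bounds were linear and came from the dimension of the perfect matching polytope~\cite{elp}. Esperet, Kr\'al', \v{S}koda and \v{S}krekovski~\cite{ekss} went beyond what the dimension can give with the bound $3n/4-10$. The conjecture was proved for bipartite graphs by Voorhoeve~\cite{voorhoeve}, for planar graphs by Chudnovsky and Seymour~\cite{cs}, and in full in~\cite{ekkkn}:

\begin{theorem}[Esperet, Kardo\v{s}, King, Kr\'al' and Norine, 2011]
\label{thm-cubic}
A cubic bridgeless multigraph with $n$ vertices has at least $2^{n/3656}$ perfect matchings.
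\end{theorem}

Exponential bounds for regular graphs of higher degree follow from the work of Schrijver~\cite{schrijver} in the bipartite case, and from a recent entropy inequality~\cite{openai} when the odd edge-cuts are large. Much less is known without regularity. High connectivity only yields bounds that do not grow with $n$, see~\cite[Chapter~8]{lp}. For $4$- and $5$-connected planar graphs, Goedgebeur \emph{et al.}~\cite{gjvz} record a linear lower bound, and there are $4$-connected planar graphs with only quadratically many perfect matchings. An exponential bound for $5$-connected planar \emph{triangulations} follows from~\cite{aat}.

Petersen's theorem is a special case of the theorem of Tutte~\cite{tutte}, and it is natural to ask whether the latter has a counting version too. The usual measure of the slack in Tutte's condition is the toughness, introduced by Chv\'atal~\cite{chvatal}. A graph is \emph{$t$-tough} if one must remove at least $tc$ vertices to leave $c\ge2$ components. Every $1$-tough graph of even order has a perfect matching, and the even cycles show that it may have just two. A $t$-tough graph of even order $n\ge4$ with $t>1$ is a brick, so the dimension of its polytope guarantees a linear number of perfect matchings~\cite{elp}. We are not aware of any earlier superlinear bound for these graphs.

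Let $m(G)$ be the number of perfect matchings of $G$. For $t\ge1$, let $\mu(t)$ be the lower limit of $\frac1n\log_2m(G)$ over $t$-tough graphs $G$ whose even order $n$ tends to infinity. Our main result is the following.

\begin{theorem}
\label{thm-main}
We have $\mu(t)>0$ if and only if $t>1$. Moreover, for $0<\eps\le1/3$,
$$\frac{\eps}{9}\,2^{-2/\eps}\;\le\;\mu(1+\eps)\;\le\;\frac{20}{\eps^2}\,2^{-1/(2\eps)},$$
and $\mu(t)=\frac12\log_2t+O(1)$ as $t\to\infty$.
\end{theorem}

\noindent Hence any fixed amount of slack in Tutte's condition forces exponentially many perfect matchings, although the growth rate vanishes to infinite order at the threshold. One consequence is that $5$-connected planar graphs of even order have at least $2^{n/288-1}$ perfect matchings.

For large $t$, the main step is to show that a $2k$-tough graph has a fractional $k$-factor in which every edge-cut has weight at least $k$. Enomoto, Jackson, Katerinis and Saito~\cite{ejks} found $k$-factors in $k$-tough graphs, but with no control on the cuts, and it is the cuts that matter for perfect matchings. For $k=2$, toughness $2$ suffices in our proof. This shows that $2$-tough graphs are fractionally Hamiltonian, as conjectured by Scheinerman and Ullman~\cite{su}. To our knowledge, the best earlier result is that of Wang~\cite{wang}, who obtained this conclusion from toughness $10$ by representing a dual solution on a tree. We start from the same representation.

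We treat large $t$ in Section~\ref{sect-high}. The lower bound near the threshold is proved in Section~\ref{sect-low}, using Kotzig's theorem on graphs with a unique perfect matching, and the corresponding construction is given in Section~\ref{sect-few}. Cubic bridgeless graphs need not have toughness greater than one, so Theorem~\ref{thm-main} does not contain Theorem~\ref{thm-cubic}. In particular, we do not determine the optimal constant for cubic graphs, which is at most $1/17.285$ by~\cite{cps}. In Section~\ref{sect-general}, we show that Theorem~\ref{thm-cubic} leads to a necessary and sufficient condition for a sparse graph to have exponentially many perfect matchings.

\section{Notation}
\label{sect-defs}

Graphs are finite and simple unless we speak of multigraphs. We write $G\setminus S$ for the graph obtained from $G$ by removing a vertex set $S$, and $c(G)$ and $o(G)$ for the numbers of components and of odd components of $G$. The set of edges with exactly one end in $A\subseteq V(G)$ is $\delta(A)$, and $\delta(v)=\delta(\{v\})$. If $w$ is a vector indexed by the edges, then $w(F)$ is the sum of its entries over $F\subseteq E(G)$. The graph with no vertices has exactly one perfect matching.

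\subsection{Toughness}

In this notation, $G$ is $t$-tough if $|S|\ge t\cdot c(G\setminus S)$ whenever $c(G\setminus S)\ge2$. A $t$-tough graph with at least $t+1$ vertices has minimum degree at least $t$: either it is complete, or the neighborhood of a vertex of minimum degree disconnects it. We use two classical theorems, see~\cite{lp}.

\begin{theorem}[Tutte, 1947]
\label{thm-tutte}
A graph $G$ has a perfect matching if and only if $o(G\setminus S)\le|S|$ for every $S\subseteq V(G)$.
\end{theorem}

\begin{theorem}[Kotzig, 1959]
\label{thm-kotzig}
If a non-empty graph has a unique perfect matching, then some edge of this matching is a bridge.
\end{theorem}

\subsection{Perfect matching polytope}

The \emph{perfect matching polytope} of $G$ is the convex hull of the incidence vectors of its perfect matchings.

\begin{theorem}[Edmonds, 1965~\cite{edmonds}]
\label{thm-edmonds}
A non-negative vector $x$ belongs to the perfect matching polytope of $G$ if and only if $x(\delta(v))=1$ for every vertex $v$ and $x(\delta(A))\ge1$ for every vertex set $A$ of odd size.
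\end{theorem}

The next inequality was conjectured by Anari, Oveis Gharan and Vinzant and proved in~\cite{openai}. We need it only for Theorem~\ref{thm-high}.

\begin{theorem}[OpenAI, 2026]
\label{thm-entropy}
There is an absolute constant $C$ such that for every $n$-vertex graph $G$ and every vector $x$ in its perfect matching polytope,
$$\ln m(G)\ge\sum_{e\in E(G)}x_e\ln(1/x_e)-Cn.$$
\end{theorem}

\section{Highly tough graphs}
\label{sect-high}

In this section, we find a point with small coordinates in the perfect matching polytope of a highly tough graph. The toughness is used only through the following lemma.

\begin{lemma}
\label{lm-parts}
Let $k\ge3$ and $t=2k$, or let $k=t=2$. Let $G$ be a $t$-tough graph with at least $t+1$ vertices, let $S\subseteq V(G)$, and let $B_0,B_1,\ldots,B_p$ be a partition of $V(G)\setminus S$ into non-empty sets. If $d_i$ is the number of edges of $G\setminus S$ with exactly one end in $B_i$, then
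$$\sum_{i=1}^p(k-d_i)\le\frac k2\,|S|.$$
\end{lemma}

\begin{proof}
Call $B_i$ \emph{light} if $i\ge1$ and $d_i<k$. Only the light parts contribute positive terms to the sum, so we may assume that there is at least one.

Suppose first that $k\ge3$. Go through the light parts in order of non-decreasing $d_i$, and select a part if no edge joins it to a part selected before. Let $s$ be the number of selected parts. Each light part that is not selected is joined to a selected part whose value $d_i$ is no larger, and a selected part $B_i$ is joined to at most $d_i$ other parts. Therefore
$$\sum_{i=1}^p(k-d_i)\le\sum_{B_i\text{ selected}}(d_i+1)(k-d_i)\le s\,\frac{(k+1)^2}4\le s\,\frac{k^2}2,$$
and it is enough to show that $|S|\ge sk$.

Let $N$ be the set of vertices outside $S$ and outside the selected parts that have a neighbor in a selected part. Then $|N|\le sk$, and each selected part is a union of components of $G\setminus(S\cup N)$. If this graph is disconnected, then $|S|+|N|\ge2ks$ and we are done. Otherwise there is a single selected part $B_i$, and $V(G)=S\cup B_i\cup N$. A vertex of $B_0\subseteq N$ then has at most $|S|+d_i$ neighbors, because each of the other vertices of $N$ is incident with one of the $d_i$ edges. Hence $|S|\ge t-d_i\ge k$.

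Suppose now that $k=t=2$. Let $p_0$ be the number of light parts with $d_i=0$. Among the light parts with $d_i=1$, let $p_2$ be the number of pairs joined to each other, and let $p_1$ be the number of the remaining ones. We must show that $|S|\ge2p_0+p_1+2p_2$. Remove $S$ and, for each of the last $p_1$ parts, the outer end of the edge leaving it. No vertex of a light part is removed, and at least $p_0+p_1+p_2$ components remain. If the remaining graph is disconnected, then $|S|+p_1\ge2(p_0+p_1+p_2)$, as required. Otherwise $B_0$ has been removed, so $p_1=1$ and $p_0=p_2=0$. Then $B_0$ consists of one vertex, whose degree is at most $|S|+1$, and thus $|S|\ge1$.
\end{proof}

We now apply Lemma~\ref{lm-parts} to the level sets of a dual solution.

\begin{theorem}
\label{thm-factor}
Let $k\ge3$ and $t=2k$, or let $k=t=2$. Every $t$-tough graph $G$ with at least $t+1$ vertices has a vector $w\in[0,1]^{E(G)}$ such that $w(\delta(v))=k$ for every vertex $v$ and $w(\delta(A))\ge k$ for every non-empty proper subset $A$ of $V(G)$.
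\end{theorem}

\begin{proof}
Assume that there is no such vector. Then the inequalities $w(\delta(v))\le k$ and $w(\delta(A))\ge k$, where $A$ may be a single vertex, have no common solution in $[0,1]^{E(G)}$. By linear programming duality, there are non-negative numbers $\rho_v$, one for each vertex, and $z_\pi$, one for each partition $\pi$ of $V(G)$ into two non-empty sets, such that
\begin{equation}
k\Big(\sum_\pi z_\pi-\sum_v\rho_v\Big)>\sum_{uv\in E(G)}\max\{0,\,d(u,v)-\rho_u-\rho_v\}.
\label{eq-dual}
\end{equation}
Here $d(u,v)$ is the sum of $z_\pi$ over the partitions that separate $u$ from $v$. A \emph{shore} is a class $A$ of a partition $\pi$ with $z_\pi>0$, and we write $z_A=z_\pi$. By~(\ref{eq-dual}), there is at least one shore.

Two shores $A$ and $B$ \emph{cross} if they divide $V(G)$ into four non-empty sets. In that case, moving equal amounts of weight from $A$ and $B$ to $A\cap B$ and $A\cup B$ preserves $\sum z_\pi$, increases no distance $d(u,v)$, and decreases the sum of all the distances. By compactness, we can assume that no two shores cross. Subject to this and to~(\ref{eq-dual}), we take as few non-zero numbers $z_\pi$ and $\rho_v$ as possible.

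We claim that every shore contains a vertex $v$ with $\rho_v=0$. It suffices to consider an inclusion-minimal shore $A$. No shore separates two vertices of $A$, so $d(u,v)=0$ for all $u,v\in A$. If $\rho$ is positive on $A$, subtract the same amount from $z_A$ and from every $\rho_v$ with $v\in A$, until one of these numbers becomes zero. The right side of~(\ref{eq-dual}) does not change and the left side does not decrease. This contradicts our choice and proves the claim.

Fix a vertex $r$ with $\rho_r=0$ and let $\mathcal L$ be the family of shores that avoid $r$. Any two members of $\mathcal L$ are nested or disjoint. Define the \emph{depth} $h(v)$ of a vertex as the sum of $z_A$ over the sets $A\in\mathcal L$ containing $v$. To each $A\in\mathcal L$ assign the interval $I_A=(a,a+z_A]$, where $a$ is the sum of $z_B$ over the sets $B\in\mathcal L$ properly containing $A$. For $\theta>0$, let $A_1,\ldots,A_{p(\theta)}$ be the sets whose intervals contain $\theta$; they are pairwise disjoint. Put
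$$S_\theta=\{v:\ |h(v)-\theta|<\rho_v\}.$$
The sets $B_i=A_i\setminus S_\theta$ are non-empty by the claim. The set $B_0$ of the remaining vertices outside $S_\theta$ contains $r$. So Lemma~\ref{lm-parts} applies, and with $d_i(\theta)$ defined as in that lemma it gives
\begin{equation}
\sum_{i=1}^{p(\theta)}d_i(\theta)\ge k\,p(\theta)-\frac k2\,|S_\theta|.
\label{eq-level}
\end{equation}

We integrate~(\ref{eq-level}) over $\theta>0$. The integral of $p(\theta)$ is $\sum z_\pi$ and that of $|S_\theta|$ is at most $2\sum\rho_v$. Hence the integral of the right side of~(\ref{eq-level}) is at least the left side of~(\ref{eq-dual}).

Now fix an edge $uv$, and let $\theta_0$ be the sum of $z_A$ over the sets $A\in\mathcal L$ containing both its ends. The intervals of the sets containing $u$ but not $v$ partition $(\theta_0,h(u)]$, and those of the sets containing $v$ but not $u$ partition $(\theta_0,h(v)]$. Walk along the real line from $h(u)$ down to $\theta_0$ and then up to $h(v)$. This walk has length $d(u,v)$. For almost every $\theta$, the edge $uv$ contributes to the left side of~(\ref{eq-level}) once for each visit of the walk to $\theta$ if $u,v\notin S_\theta$, and contributes nothing otherwise. After a distance $s$, the walk is within $s$ of $h(u)$ and within $d(u,v)-s$ of $h(v)$. So a visit can count only when $\rho_u\le s\le d(u,v)-\rho_v$. It follows that the integral of the left side of~(\ref{eq-level}) is at most the right side of~(\ref{eq-dual}), a contradiction.
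\end{proof}

The case $k=2$ of Theorem~\ref{thm-factor} is the statement that $2$-tough graphs with at least three vertices are fractionally Hamiltonian. For large $k$, we obtain the main result of this section.

\begin{theorem}
\label{thm-high}
There is an absolute constant $c>0$ such that for $t\ge6$, every $t$-tough graph of even order $n\ge t+1$ has at least $(ct)^{n/2}$ perfect matchings. For every $t\ge1$, there are arbitrarily large $t$-tough graphs of even order $n$ with at most $(2t+2)^{n/2}$ perfect matchings.
\end{theorem}

\begin{proof}
Let $w$ be given by Theorem~\ref{thm-factor} with $k=t/2$. By Theorem~\ref{thm-edmonds}, the vector $x=w/k$ belongs to the perfect matching polytope. Its entries are at most $2/t$ and sum to $n/2$. Theorem~\ref{thm-entropy} gives $\ln m(G)\ge\frac n2\ln\frac t2-Cn$.

For the second statement, take the $s$-th power of a long even cycle, where $s=\lceil t\rceil$. Leaving $j\ge2$ components requires $j$ disjoint gaps of $s$ consecutive vertices, so this graph is $s$-tough. It is $2s$-regular and therefore has at most $(2s)^{n/2}$ perfect matchings.
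\end{proof}

\section{Graphs of toughness greater than one}
\label{sect-low}

We now prove the lower bound near the threshold. The argument works for every graph with a perfect matching and involves only the odd components. Fix $0<\eps\le1$ and define the \emph{excess} of a graph $G$ by
$$\ex(G)=\max_{S\subseteq V(G)}\big((1+\eps)\,o(G\setminus S)-|S|\big).$$
The excess is non-negative, and $\ex(G\setminus Z)\le\ex(G)+|Z|$ for every $Z\subseteq V(G)$.

The first lemma is a standard halving argument from the study of forcing sets of perfect matchings~\cite{hkz}.

\begin{lemma}
\label{lm-halving}
Every graph $G$ with a perfect matching has a set $Z$ of at most $2\log_2m(G)$ vertices such that $G\setminus Z$ has a unique perfect matching.
\end{lemma}

\begin{proof}
If $m(G)\ge2$, some vertex is incident with two edges that both belong to perfect matchings. One of these edges, say $uv$, belongs to at most half of the perfect matchings. Then $1\le m(G\setminus\{u,v\})\le m(G)/2$, and we continue with $G\setminus\{u,v\}$.
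\end{proof}

We next show that a unique perfect matching forces the excess to be linear. Repeated use of Kotzig's theorem splits the graph along a binary tree. Following one branch of this tree gains $\eps$ at each step, and following both branches costs $2$. The function $g$ in the proof records the better of the two options.

\begin{lemma}
\label{lm-unique}
Let $q=2^{1+2/\eps}$. If a graph $H$ with $2k$ vertices has a unique perfect matching, then $\ex(H)\ge\eps k/q$.
\end{lemma}

\begin{proof}
Define a function $g$ on $[1,\infty)$ by
$$g(x)=\begin{cases}\eps\log_2x&\text{if }x\le q,\\ 2+\eps x/q&\text{if }x\ge q.\end{cases}$$
The two expressions agree at $q$. The slope drops there from $\eps/(q\ln2)$ to $\eps/q$, so $g$ is concave. Since $g(1)=0$ and the slope is always at least $\eps/q$, we have $g(k+1)\ge\eps k/q$. We also note that
\begin{equation}
g(2z)-g(z)\le\eps\quad\text{for }1\le z\le q.
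\label{eq-double}
\end{equation}
Indeed, equality holds for $z\le q/2$. On $[q/2,q]$, the left side equals $2+2\eps z/q-\eps\log_2z$, which is convex and takes the value $\eps$ at both ends.

We prove by induction on $k$ that $\ex(H)\ge g(k+1)$. This is clear for $k=0$. For $k\ge1$, Theorem~\ref{thm-kotzig} gives an edge $uv$ of the perfect matching and a partition $\{X,Y\}$ of $V(H)$ such that $u\in X$, $v\in Y$ and $uv$ is the only edge between $X$ and $Y$. Both $|X|$ and $|Y|$ are odd. The subgraphs $H_X$ and $H_Y$ induced by $X\setminus\{u\}$ and $Y\setminus\{v\}$ have unique perfect matchings. Let these matchings have $y-1$ and $z-1$ edges respectively, so that $y+z=k+1$. By symmetry, $y\ge z\ge1$.

Suppose that $z\le q$. Remove from $H$ the vertex $u$ and a set attaining $\ex(H_X)$. This separates $Y$ from the rest of the graph, and $Y$ contains an odd component. Thus
$$\ex(H)\ge\ex(H_X)+(1+\eps)-1\ge g(y)+\eps.$$
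By concavity and~(\ref{eq-double}), we have $g(y+z)-g(y)\le g(2z)-g(z)\le\eps$, as required.

Suppose that $z>q$. Remove $u$, $v$ and sets attaining $\ex(H_X)$ and $\ex(H_Y)$. Then
$$\ex(H)\ge\ex(H_X)+\ex(H_Y)-2\ge g(y)+g(z)-2=g(y+z).$$
This completes the induction.
\end{proof}

Together, the two lemmas give a counting version of Tutte's theorem.

\begin{theorem}
\label{thm-excess}
Let $0<\eps\le1$. Every $n$-vertex graph $G$ with a perfect matching satisfies
$$\log_2m(G)\ge\frac{\eps}{9}\,2^{-2/\eps}\,n-\frac12\ex(G).$$
In particular, a $(1+\eps)$-tough graph of even order $n$ has at least $2^{\alpha n-1}$ perfect matchings, where $\alpha=\frac\eps9\,2^{-2/\eps}$.
\end{theorem}

\begin{proof}
Let $Z$ be given by Lemma~\ref{lm-halving}. By Lemma~\ref{lm-unique},
$$\ex(G)+|Z|\ge\ex(G\setminus Z)\ge\frac{\eps}{2q}\,(n-|Z|).$$
Since $\eps/(2q)\le1/16$ and $\ex(G)\ge0$, it follows that
$$\ex(G)+2\log_2m(G)\ge\ex(G)+|Z|\ge\frac{16}{17}\cdot\frac{\eps n}{2q}\ge\frac29\,\eps\,2^{-2/\eps}\,n.$$

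A $(1+\eps)$-tough graph of even order has a perfect matching by Theorem~\ref{thm-tutte}. A set $S$ with $o(G\setminus S)\ne1$ contributes at most $0$ to its excess. If $o(G\setminus S)=1$, then $|S|$ is odd, and $S$ contributes at most $\eps$. Hence $\ex(G)\le1$.
\end{proof}

The theorem applies to several familiar classes of graphs.

\begin{corollary}
\label{cor-planar}
Every $5$-connected planar graph and every $3$-connected claw-free graph of even order $n$ has at least $2^{n/288-1}$ perfect matchings.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-excess} with $\eps=1/2$, it suffices to check that these graphs are $3/2$-tough. Let $j=c(G\setminus S)\ge2$, and consider the bipartite graph that joins each component of $G\setminus S$ to its neighbors in $S$. In the first case, this graph is planar and has at least $5j$ edges, so $5j\le2(j+|S|)$. In the second case, it has at least $3j$ edges and the vertices of $S$ have degree at most two in it, so $3j\le2|S|$.
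\end{proof}

\section{Tough graphs with few perfect matchings}
\label{sect-few}

In this section, we show that the exponential dependence on $1/\eps$ in Theorem~\ref{thm-excess} cannot be avoided. For $h\ge2$, let $T_h$ be the graph whose vertices are the $2^{h+1}-2$ non-empty binary strings of length at most $h$. The \emph{children} of a string $p$ are $p0$ and $p1$; they are \emph{siblings}, and $p$ is their \emph{parent}. Each vertex of $T_h$ is adjacent to its sibling, and to its parent and grandparent whenever these are vertices. The maximum degree of $T_h$ is at most $9$.

We first bound the number of components that a vertex set can create.

\begin{lemma}
\label{lm-tree-tough}
For every $S\subseteq V(T_h)$, we have $c(T_h\setminus S)\le3+\big(1-\frac1{2h}\big)|S|$.
\end{lemma}

\begin{proof}
Let $P$ be the set of vertices of $S$ whose parent is in $S$ and that have a child in $T_h\setminus S$. At most three components contain a string of length at most two. In any other component, take a shortest string. Its parent and grandparent are in $S$, so its parent is in $P$. Different components yield different vertices of $P$, because siblings are adjacent. Hence $c(T_h\setminus S)\le3+|P|$.

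Consider the forest on $S$ formed by the edges between parents and children. Let $R$ be one of its trees, and let $b$ be the number of vertices of $R$ with both children in $R$. Then exactly $b+1$ vertices of $R$ have no child in $R$, so $|R|\le(b+1)h$. Neither the root of $R$ nor any of the $b$ branching vertices is in $P$. Thus
$$|R\setminus P|\ge\max\{1,b\}\ge\frac{b+1}{2}\ge\frac{|R|}{2h}.$$
Summing over the trees gives $|P|\le(1-\frac1{2h})|S|$.
\end{proof}

The next lemma shows that removing a few vertices from $T_h$ creates few perfect matchings.

\begin{lemma}
\label{lm-tree-count}
For every $X\subseteq V(T_h)$, we have $m(T_h\setminus X)\le2^{9h^2|X|}$.
\end{lemma}

\begin{proof}
For a string $p$ of length less than $h$, possibly empty, call $\{p0,p1\}$ the \emph{pair below} $p$. The pairs form a rooted binary tree of depth $h$, in which the children of $\{p0,p1\}$ are the pairs below $p0$ and $p1$. The pair below $p$ is \emph{clean} if no string of $X$ properly extends $p$. The children of a clean pair are clean, and at most $h|X|$ pairs are not clean. Given a perfect matching $M$ of $T_h\setminus X$, call a pair \emph{broken} if it is not an edge of $M$.

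Suppose that the pair below $p$ is clean and broken. For $i\in\{0,1\}$, let $D_i$ be the set of vertices that begin with $pi$. This set has odd size and avoids $X$, so an edge of $M$ leaves it. This edge is not the one between $p0$ and $p1$, so it ends at $p$ or at the parent $p'$ of $p$. Consequently, both $p$ and $p'$ are vertices, and both are matched into $D_0\cup D_1$. In particular, our pair is not the root, and its parent pair, which contains $p$, is broken. Moreover, the other child of the parent pair cannot be both clean and broken, since it would need $p'$ too.

Let $\mathcal B$ be the set of pairs that are broken or not clean. By the previous paragraph, $\mathcal B$ is closed under taking parents. Its clean members form downward paths, each hanging from a pair that is not clean, and at most one path hangs from each such pair. Therefore $|\mathcal B|\le b$, where $b=h^2|X|$. If $X=\emptyset$, then $\mathcal B$ is empty and $M$ is unique. Otherwise $\mathcal B$ is a subtree containing the root. It can be described with two bits per member, so there are at most $4^b$ choices for it. Given $\mathcal B$, the matching $M$ is determined by the partners of at most $2b$ vertices. Altogether, there are at most $4^b\,9^{2b}\le2^{9b}$ choices for $M$.
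\end{proof}

It remains to link many copies of $T_h$.

\begin{theorem}
\label{thm-few}
For $0<\eps\le1/3$, there are arbitrarily large $(1+\eps)$-tough graphs of even order $n$ with at most $2^{\beta n}$ perfect matchings, where $\beta=20\,\eps^{-2}\,2^{-1/(2\eps)}$.
\end{theorem}

\begin{proof}
Let $h=\lfloor(1+1/\eps)/2\rfloor\ge2$ and $k\ge3$. Take $k$ copies $T^1,\ldots,T^k$ of $T_h$ and $k$ sets $U_1,\ldots,U_k$ of six new vertices each, with indices modulo $k$. For every $i$, join each vertex of $U_i$ to each vertex of $T^i$, and make $U_i\cup U_{i+1}$ a clique. The resulting graph $G$ has $n=k(2^{h+1}+4)$ vertices.

Let $S\subseteq V(G)$, and let $a$ be the number of indices $i$ with $U_i\subseteq S$. If $a=0$, then $G\setminus S$ is connected. Otherwise, the surviving vertices of the sets $U_i\cup V(T^i)$ with $U_i\not\subseteq S$ form at most $a$ components. Applying Lemma~\ref{lm-tree-tough} to the other $a$ copies, we obtain
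$$c(G\setminus S)\le4a+\Big(1-\frac1{2h}\Big)(|S|-6a)\le\Big(1-\frac1{2h}\Big)|S|.$$
Since $2h-1\le1/\eps$, the graph $G$ is $(1+\eps)$-tough.

A perfect matching of $G$ is determined by the partners of the $6k$ new vertices and by perfect matchings of graphs $T^i\setminus X_i$ with $|X_i|\le6$. Each new vertex has degree $2^{h+1}+15\le2^{h+3}$. By Lemma~\ref{lm-tree-count},
$$\log_2m(G)\le k\,\big(6(h+3)+54h^2\big)\le62h^2k\le31h^2\,2^{-h}\,n.$$
The bound follows from $\frac1{2\eps}-\frac12\le h\le\frac2{3\eps}$.
\end{proof}

We can now deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The even cycles show that $\mu(1)=0$. The function $\mu$ is non-decreasing, so Theorem~\ref{thm-excess} gives $\mu(t)>0$ for all $t>1$. The bounds on $\mu(1+\eps)$ follow from Theorems~\ref{thm-excess} and~\ref{thm-few}, and the estimate for large $t$ follows from Theorem~\ref{thm-high}.
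\end{proof}

\section{General graphs}
\label{sect-general}

Toughness greater than one and being cubic and bridgeless are two different reasons for having many perfect matchings. We finish by showing that three perfect matchings always reveal whether a graph has many. The \emph{cycle rank} of a graph $K$ is $|E(K)|-|V(K)|+c(K)$. For a graph $G$ with a perfect matching, let $r(G)$ be the largest cycle rank of a union of three perfect matchings of $G$.

A set $D$ of edges is \emph{shattered} if each of its subsets is the intersection of $D$ with a perfect matching. Shattered sets were applied to the Lov\'asz--Plummer problem by Abdi \emph{et al.}~\cite{acdd}. By the lemma of Sauer and Shelah~\cite{sauer,shelah}, if no set of more than $d$ edges is shattered, then $m(G)\le\sum_{i\le d}\binom{|E(G)|}{i}$.

\begin{theorem}
\label{thm-three}
Every graph $G$ with a perfect matching satisfies
$$2^{r(G)/3656}\le m(G)\le\sum_{i\le4r(G)}\binom{|E(G)|}{i}.$$
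In particular, in a class of graphs with $O(n)$ edges, $m(G)=2^{\Omega(n)}$ if and only if $r(G)=\Omega(n)$.
\end{theorem}

\begin{proof}
Let $K$ be the union of three perfect matchings. Each component $Q$ of $K$ is an edge, an even cycle, or a graph with all degrees two or three and with $n_3\ge2$ vertices of degree three. The cycle ranks in these cases are $0$, $1$ and $1+n_3/2\le n_3$.

In the last case, consider a maximal path of $Q$ whose inner vertices have degree two. Its edges belong alternately to one and to two of the matchings, and its first and last edges belong to the same single matching. So the path has odd length. Replacing all such paths by edges yields a $3$-edge-colorable, hence bridgeless, cubic multigraph with $n_3$ vertices. Its perfect matchings correspond bijectively to those of $Q$, so $m(Q)\ge2^{n_3/3656}$ by Theorem~\ref{thm-cubic}. Multiplying over the components proves the lower bound.

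For the upper bound, it is enough to show that every shattered set $D$ has size at most $4r(G)$. Choose perfect matchings $M_1$ containing $D$ and $M_2$ avoiding $D$. Every edge of $D$ lies on a cycle of $M_1\cup M_2$. On each such cycle, number the edges of $D$ as $e_1,\ldots,e_j$ in cyclic order. Let $M_3$ be a perfect matching that contains exactly those edges of $D$ whose number is odd, and let $K=M_1\cup M_2\cup M_3$.

For $1\le i<j$, exactly one of $e_i$ and $e_{i+1}$ is in $M_3$. Walk along the cycle from this edge towards the other, and stop at the first end $v$ of the first edge of $M_1\setminus M_3$ encountered. The vertex preceding $v$ is covered by an edge of $M_1\cap M_3$. So neither edge of the cycle at $v$ is in $M_3$, and $v$ has degree three in $K$. The vertices obtained for different $i$ are distinct.

Hence the cycle either is a component of $K$, in which case $j=1$, or contains at least $\max\{1,j-1\}\ge j/2$ vertices of degree three. Each cycle component contributes $1$ to the cycle rank of $K$, and each vertex of degree three contributes at least $1/2$. Therefore $r(G)\ge|D|/4$.
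\end{proof}

\end{document}
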